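\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bj}{\mathbf{j}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rough solutions of NLS with inverse-square potential]{Scattering below the energy space for nonlinear Schr\"odinger equations with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing intercritical Schr\"odinger equation associated with $P_a=-\Delta+a|x|^{-2}$ on $\R^n$, $n\ge3$, for every $a\geq-(n-2)^2/4$. We prove global well-posedness and scattering for arbitrary data of Sobolev regularity $s\in(s_0,1]$, where $s_0<1$ is explicit and independent of $a$. For the cubic equation on $\R^3$ we reach the scaling exponent $s_0=1/2$. The proof rests on an interaction Morawetz estimate valid for all these couplings and on an almost conservation law for time averages of the solution.
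\end{abstract}
\maketitle

\section{Introduction}

We study the global behavior of rough solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu-P_au=|u|^{p-1}u,\quad (t,x)\in\R\times\R^n,\\
u(0)=u_0\in H^s_a,
\end{cases}
\end{equation}
where $n\ge3$ and $1+\frac4n<p<1+\frac4{n-2}$. Here $a\ge-\la_n:=-(n-2)^2/4$, the operator $P_a$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\R^n\setminus\{0\})$, and $H^s_a$ is the domain of $(1+P_a)^{s/2}$. For $0\le s\le1$ this is the usual space $H^s(\R^n)$, with one exception: $H^1_a$ is larger than $H^1$ when $a=-\la_n$.

The potential scales like the Laplacian, so \eqref{NLS} has the same critical regularity
$$s_c=\tfrac n2-\tfrac2{p-1}\in(0,1)$$
as the free equation. Strichartz estimates for $P_a$ are due to Burq--Planchon--Stalker--Tahvildar-Zadeh \cite{BPST}, and to Suzuki \cite{Suz} and Mizutani \cite{Miz} when $a=-\la_n$. Global existence in $H^1_a$ goes back to Okazawa--Suzuki--Yokota \cite{OSY} and Suzuki \cite{Suz}.

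For $a=0$, scattering in $H^1$ is a theorem of Ginibre--Velo \cite{GV}. Zhang--Zheng \cite{ZZ} extended it to $a\ge\frac4{(p+1)^2}-\la_n$ when $n\ge4$ and to $a\ge0$ when $n=3$. They used an interaction Morawetz estimate which requires $a>\frac14-\la_n$. Lu--Miao--Murphy \cite{LMM} used concentration compactness in dimensions $3\le n\le6$. Their range is $a>-\frac14$ for $n=3$, $p\le3$, and has a further lower bound on $a$ otherwise. For the energy-critical and mass-critical powers see \cite{KMVZZ2} and \cite{Liu}.

Below the energy space, the free cubic equation on $\R^3$ was treated by Bourgain \cite{Bou} and by Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, whose $I$-method gives scattering for $s>\frac45$. The range $s>\frac12$ was reached by Dodson \cite{Dod} for radial data and recently by Su--Zhao \cite{SZ} for general data. For other powers see Visan--Zhang \cite{VZ} and Ma--Miao--Song--Zheng \cite{MMSZ}. For $a\neq0$ the only intercritical result with $s<1$ that we know is that of Deng--Song--Zhang \cite{DSZ}. They prove global well-posedness for $n=p=3$, $a>0$ and radial data with $s>\frac{11}{13}$, and remark that radial arguments extend to $a>-\frac14$ and to scattering for $s>\frac57$.

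There are two obstacles to a general result. The first is the sign of the potential term in the interaction Morawetz identity. We overcome it by adding to the weight $|x-y|$ a large multiple of $(|x|^2+|y|^2)^{1/2}$. After the ground state transform $P_a$ has effective dimension at least $2$, so the two-particle operator has effective dimension at least $4$, and the classical Morawetz weight has the right sign for it.

The second obstacle is that spectral cutoffs of $P_a$ interact badly with the nonlinearity. We therefore run the $I$-method with a mollifier in \emph{time}, which commutes with $P_a$. Time differences were used in the local theory by Pecher \cite{Pec}, and time differences and averages were used for $P_a$ by Liu \cite{Liu}. In the cubic case we pair the mass of fast waves with the energy of slow waves along parallel planes, and iterate in frequency. For $a=0$ this mechanism is due to Su--Zhao \cite{SZ}; it has antecedents in \cite{PV,IT,Dod}.

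To state the result, put
$$\beta=\min\{1,p-1\},\qquad \kappa=n\max\Big\{1,\frac{\max\{1,p-1\}}{2(1-s_c)}\Big\}-2,\qquad \gamma=\frac{p+1}{1-s_c},$$
and
\begin{equation}\label{s0}
s_0=\frac12\quad\text{if } n=p=3,\qquad s_0=\frac{\kappa+\beta s_c}{\kappa+\beta}\quad\text{otherwise}.
\end{equation}
Since $\kappa\ge1\ge\beta$, we have $\max\{s_c,\frac12\}\le s_0<1$.

\begin{theorem}\label{thm}
Let $n\ge3$, $1+\frac4n<p<1+\frac4{n-2}$, $a\ge-\la_n$ and $s_0<s\le1$. For every $u_0\in H^s_a$, problem \eqref{NLS} has a unique solution
$$u\in C_b(\R;H^s_a)\cap L^\gamma(\R;L^{p+1}(\R^n)).$$
Both norms are bounded in terms of $\|u_0\|_{H^s_a}$, and $u$ depends continuously on $u_0$ in $C_b(\R;H_a^s)$. Moreover, there are unique $u_\pm\in H^s_a$ such that
$$\lim_{t\to\pm\infty}\|u(t)-e^{-itP_a}u_\pm\|_{H^s_a}=0.$$
In particular, the cubic equation on $\R^3$ is globally well-posed and scatters in $H^s(\R^3)$ for all $\frac12<s<1$ and all $a\ge-\frac14$.
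\end{theorem}

\begin{remark}
No symmetry is assumed. The range of $a$ is the whole range in which $P_a$ is bounded below. The case $s=1$ contains the theorem of \cite{ZZ} and the defocusing theorem of \cite{LMM}.
\end{remark}

\begin{remark}
One expects the theorem to hold for all $s>s_c$. We prove this only for $n=p=3$, the one intercritical case with a polynomial nonlinearity, and we do not treat $s=\frac12$. For the other powers $s_0>s_c$, and the value \eqref{s0} has not been optimized. We claim no improvement when $a=0$.
\end{remark}

The mass and energy associated with \eqref{NLS} are $\|u\|_2^2$ and
$$E(u)=\tfrac12\|P_a^{1/2}u\|_2^2+\tfrac1{p+1}\|u\|_{p+1}^{p+1}.$$

Section 2 collects linear estimates and constructs energy solutions. Section 3 contains the Morawetz estimate. In Section 4 we study time averages and prove the almost conservation law for general $p$. Section 5 gives a stronger law for the cubic equation, and Section 6 completes the proof of Theorem \ref{thm}.

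\section{Preliminaries}

\subsection{Notations}
We write $P=P_a$, $P_{\le K}=1_{[0,K^2]}(P)$ and $P_{>K}=1-P_{\le K}$. The usual Littlewood--Paley projection to $|\xi|\sim\mu$ is $S_\mu$. The letters $K,L,M,N,\mu$ denote dyadic numbers, $\ep>0$ is arbitrarily small, and $\langle f,g\rangle=\int f\bar g$. Constants may always depend on $n,p,a$. Put
$$\alpha=p-1,\quad r=p+1,\quad F(u)=|u|^\alpha u,\quad s_1=\tfrac{n\alpha}{2r}\in(s_c,1),\quad q=\tfrac2{s_1}.$$
Then $2<q<\gamma$ and
\begin{equation}\label{exp}
\tfrac2q+\tfrac nr=\tfrac n2,\qquad\tfrac2q+\tfrac\alpha\gamma=1,\qquad\tfrac2q-\tfrac2\gamma=s_c,\qquad rs_1=2+\alpha s_c.
\end{equation}
Let $Y^m(I)=L^m(I;L^r)$ and $Y'(I)=L^{q'}(I;L^{r'})$. We omit $I$ when $I=\R$. The norms of $Y^m_K$ and $Y'_K$ are the suprema of these norms over all intervals of length $K^{-2}$.

With $\sigma=\frac{n-2}2-\sqrt{\la_n+a}$ and
$$D=\nabla+\sigma\frac x{|x|^2}=|x|^{-\sigma}\nabla|x|^\sigma,$$
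one has $\|P^{1/2}f\|_2=\|Df\|_2$, and $C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^1_a$. By \cite[Theorem 1.2]{KMVZZ1}, for all $a\ge-\la_n$,
\begin{equation}\label{equiv}
\|P^{\vartheta/2}f\|_2\sim\||\nabla|^\vartheta f\|_2,\qquad0\le\vartheta<1.
\end{equation}
Hence, if $2\le m<\frac{2n}{n-2}$ and $\vartheta=\frac n2-\frac nm$, then
\begin{equation}\label{Sob}
\|f\|_m\lesssim\|P^{\vartheta/2}f\|_2\le\|f\|_2^{1-\vartheta}\|Df\|_2^\vartheta.
\end{equation}

\subsection{Strichartz estimates}
We need no endpoint estimates.

\begin{proposition}[\cite{BPST,Suz}, {\cite[Corollary 2.3]{Miz}}, \cite{CK}]
Let $a\ge-\la_n$, and let $2<q_j\le\infty$ and $\frac2{q_j}+\frac n{r_j}=\frac n2$ for $j=1,2$. If $i\partial_tw=Pw+G$ on an interval $I\ni t_0$, then
$$\|w\|_{L^{q_1}(I;L^{r_1})}\lesssim\|w(t_0)\|_2+\|G\|_{L^{q_2'}(I;L^{r_2'})}.$$
\end{proposition}

A \emph{solution} of \eqref{NLS} is a function in $C(I;L^2)\cap Y^\gamma_{\rm loc}(I)$ that satisfies Duhamel's formula. By \eqref{exp},
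\begin{equation}\label{Hol}
\|F(u)-F(\tilde u)\|_{Y'(I)}\lesssim\big(\|u\|_{Y^\gamma(I)}^\alpha+\|\tilde u\|_{Y^\gamma(I)}^\alpha\big)\|u-\tilde u\|_{Y^q(I)}.
\end{equation}
Together with the Strichartz estimates this gives uniqueness and the following lemma.

\begin{lemma}\label{stab}
There is $\eta>0$ such that any two solutions with $Y^\gamma(I)$ norms at most $4\eta$ satisfy, for $t_0\in I$,
$$\|u-\tilde u\|_{L^\infty(I;L^2)}+\|u-\tilde u\|_{Y^q(I)}\lesssim\|u(t_0)-\tilde u(t_0)\|_2.$$
\end{lemma}

\subsection{Energy solutions}
We recall a construction because we shall use the approximants. Let $u_0\in H^1_a$. The map $F_m(u)=\min\{|u|^\alpha,m\}u$ is Lipschitz on $L^2$. So the equation $i\partial_tu=Pu+F_m(u)$ with datum $P_{\le m}u_0$ has a solution
$$u^{(m)}\in C(\R;H^2_a)\cap C^1(\R;L^2);$$
see \cite[Chapter 4]{CH}. Its mass and its energy are conserved. Thus $u^{(m)}$ is bounded in $L^\infty H^1_a$, and by \eqref{Sob} in $L^\infty L^{\tilde r}$ for some $\tilde r>r$. It follows that $F_m(u^{(m)})-F(u^{(m)})\to0$ in $L^\infty L^{r'}$.

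By \eqref{Hol} and the Strichartz estimates on short intervals, $u^{(m)}$ is Cauchy in $C([-T,T];L^2)\cap Y^q([-T,T])$ for every $T$. It therefore converges in $C([-T,T];H^\vartheta)$ for every $\vartheta<1$. The limit is a global solution $u\in L^\infty H^1_a$ with constant mass. We call it an \emph{energy solution}.

\section{Morawetz-type estimates}

Define
$$Q(f)=\int|f|^4\,dx\quad(n=3),\qquad Q(f)=\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^3}\,dx\,dy\quad(n\ge4).$$
This is a constant multiple of $\||\nabla|^{\frac{3-n}2}|f|^2\|_2^2$, and it is finite and continuous on $H^{3/4}$. The next result removes the hypothesis $a>\frac14-\la_n$ from \cite[Proposition 3.1]{ZZ}.

\begin{proposition}\label{Mor}
Let $a\ge-\la_n$. Every energy solution satisfies, on every interval $I$,
\begin{equation}\label{IM}
\int_IQ(u(t))\,dt\lesssim\|u_0\|_2^2\sup_{t\in I}\|u(t)\|_{\dot H^{1/2}}^2.
\end{equation}
\end{proposition}

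\begin{proof}
It suffices to treat compact $I$ and $u=u^{(m)}$, with constants independent of $m$. Write $\rho=|u|^2$, $\bj=\Im(\bar uDu)$, $F_m(u)=f(\rho)u$ and $G(\rho)=\rho f(\rho)-\int_0^\rho f\ge0$. Let
$$\cL=\Delta-2\sigma|x|^{-2}x\cdot\nabla.$$

\emph{Step 1: one particle.} Let $\phi$ be real, smooth and radial near $0$, with bounded derivatives of all positive orders. Then $\cL\phi$ has the same properties and is bounded. By density, $\mathcal A=\nabla\phi\cdot D+\frac12\cL\phi$ is skew-symmetric on $H^1_a$, that is,
\begin{equation}\label{ibp}
2\int\nabla\phi\cdot\Re(\bar uDu)=-\int\rho\,\cL\phi
\end{equation}
together with its polarization. Hence $\frac d{dt}\int\nabla\phi\cdot\bj=2\Re\langle\mathcal Au,Pu+F_m(u)\rangle$. The nonlinear part equals $\int\Delta\phi\,G(\rho)$.

For the linear part, let $\Phi_\la$ be the flow of $\nabla\phi$, which fixes the origin, and set $T_\la u=|x|^{-\sigma}\big((|\cdot|^\sigma u)\circ\Phi_\la\big)$. Then $T_\la$ preserves $H^1_a$, and $\la^{-1}(T_\la u-u)\to\nabla\phi\cdot Du$ in $L^2$. A change of variables gives
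$$\frac d{d\la}\Big|_{\la=0}\|DT_\la u\|_2^2=\int2\nabla^2\phi(Du,\overline{Du})-\cL\phi\,|Du|^2.$$
For both signs of $\la$ we have $\|DT_\la u\|_2^2-\|Du\|_2^2\ge2\Re\langle Pu,T_\la u-u\rangle$. So this derivative equals $2\Re\langle Pu,\nabla\phi\cdot Du\rangle$. Also, by \eqref{ibp},
$$\Re\langle Pu,(\cL\phi)u\rangle=\int\cL\phi\,|Du|^2-\tfrac12\rho\,\cL^2\phi.$$
Adding these identities, we obtain
\begin{equation}\label{one}
\frac d{dt}\int\nabla\phi\cdot\bj=\int2\nabla^2\phi(Du,\overline{Du})-\tfrac12\rho\,\cL^2\phi+\Delta\phi\,G(\rho).
\end{equation}

\emph{Step 2: two particles.} Let $\Psi(x,y)=\Psi(y,x)$ be smooth and convex on $\R^{2n}$, with bounded derivatives of positive order, and radial in $x$ for $x$ in a fixed neighborhood of $0$. Put
$$\mathcal M(t)=\iint\nabla_x\Psi\cdot\bj(x)\rho(y)\,dx\,dy.$$
Let $U=u(x)u(y)$, $\mathbf DU=(D_xU,D_yU)$ and $\mathbf L=\cL_x+\cL_y$. Expanding the Hessian and using \eqref{ibp} in each variable, we find
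\begin{align*}
\iint\nabla^2\Psi(\mathbf DU,\overline{\mathbf DU})=\iint&\,2\nabla_x^2\Psi(Du,\overline{Du})(x)\rho(y)+2\nabla_x\nabla_y\Psi(\bj(x),\bj(y))\\
&+\tfrac12\cL_x\cL_y\Psi\,\rho(x)\rho(y).
\end{align*}
The left side is nonnegative, and so is $\Delta_x\Psi\,G$. Therefore \eqref{one} and $\partial_t\rho=-2\operatorname{div}\bj$ give
\begin{equation}\label{two}
\mathcal M'(t)\ge-\frac14\iint(\mathbf L^2\Psi)\,\rho(x)\rho(y)\,dx\,dy.
\end{equation}

\emph{Step 3: the weight.} Let $z=(x,y)$ and $R=|z|$. Take a smooth $0\le\chi_0\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\ep>0$ set
\begin{gather*}
\Psi_0=(R^2+\ep^2)^{1/2},\qquad\psi=(|x-y|^2+\ep^2)^{1/2},\\
\chi=\chi_0(4|x-y|/R)\big(1-\chi_0(R/\ep)\big),\qquad\Psi=\Lambda\Psi_0+\chi\psi.
\end{gather*}
On the support of $\chi$ we have $|x|\sim|y|\sim R\sim\Psi_0$ and $\psi\lesssim R$.

We claim that $\Psi$ is convex for large $\Lambda$, uniformly in $\ep$. Note that
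$$\nabla^2\Psi_0\gtrsim\Psi_0^{-1}\big(\mathrm{Id}-R^{-2}z\otimes z\big)+\ep^2\Psi_0^{-3}\,\mathrm{Id}.$$
If $R\le2\ep$, then $\nabla^2(\chi\psi)=O(\ep^{-1})$. If $R>2\ep$ and $|x-y|<R/4$, then $\chi\psi=\psi$ is convex. In the remaining region $\chi|x-y|$ is smooth and homogeneous of degree one, so its Hessian is $O(R^{-1})$ and annihilates $z$. There the Hessian of $\chi(\psi-|x-y|)$ is $O(\ep^2R^{-3})$. Thus $\nabla^2(\chi\psi)\ge-C\nabla^2\Psi_0$ everywhere, which proves the claim.

On functions of $R$, the operator $\mathbf L$ is the radial Laplacian in dimension $d=2n-4\sigma\ge4$. Hence
$$-\mathbf L^2\Psi_0=\frac{(d-1)(d-3)}{\Psi_0^3}+\frac{6(d-3)\ep^2}{\Psi_0^5}+\frac{15\ep^4}{\Psi_0^7}\ge\frac3{\Psi_0^3}.$$
Since $|\nabla^j\psi|\lesssim\psi^{1-j}$ and $|\nabla^j\chi|\lesssim R^{-j}$, we also have
$$-\mathbf L^2(\chi\psi)=\chi\,W_\ep(x-y)+O\big(R^{-1}\psi^{-2}1_{\operatorname{supp}\chi}\big),$$
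where $W_\ep=-4\Delta^2(|\cdot|^2+\ep^2)^{1/2}$. For $n\ge4$ we have $W_\ep(x-y)\gtrsim\psi^{-3}$. For $n=3$, $W_\ep$ is a positive multiple of an approximate identity.

Let $0<\tau<\frac14$. Where $|x-y|\ge\tau R$, the error is $O(\tau^{-2}\Psi_0^{-3})$. Its integral against $\rho(x)\rho(y)$ over $|x-y|<\tau R$ is $O(\tau Q(u))$; this is immediate for $n\ge4$ and follows from Schur's test for $n=3$. Choosing $\Lambda=\Lambda(\tau)$ large, we deduce from \eqref{two} that
$$4\mathcal M'(t)\ge\iint(\chi W_\ep+\Psi_0^{-3})\rho(x)\rho(y)\,dx\,dy-C\tau Q(u).$$

The field $X=\nabla_x\Psi(\cdot,y)$ obeys $|X|\lesssim\Lambda$ and $|\nabla X|\lesssim\Lambda(|x|^{-1}+|x-y|^{-1})$. By Hardy's inequality and interpolation, multiplication by $X$ is bounded on $\dot H^{1/2}$. Thus $|\mathcal M|\lesssim\Lambda\|u\|_2^2\|u\|_{\dot H^{1/2}}^2$. Integrate over $I$ and let $\ep\to0$. By Fatou's lemma the double integral contributes at least $c\int_IQ(u)\,dt$, with $c>0$ independent of $\tau$. This quantity is finite, so taking $\tau$ small proves \eqref{IM}.
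\end{proof}

\section{Time averages and Sobolev norms}

From now on $*$ denotes convolution in $t$. Fix an even Schwartz function $k$ with $0\le\hat k\le1$, where $\hat k(\tau)=\int k(t)e^{-it\tau}dt$ equals $1$ for $|\tau|\le1$ and $0$ for $|\tau|\ge2$. Fix also an even $\theta\sim\langle t\rangle^{-2}$ with $\int\theta=1$ and $\hat\theta$ supported in $[-\frac18,\frac18]$, for instance a Fej\'er kernel convolved with a Gaussian. Note that $\theta*\theta\lesssim\theta$. Set
$$k_K=K^2k(K^2\cdot),\quad\theta_K=K^2\theta(K^2\cdot),\quad u^K=k_K*u,\quad d_hu=u(\cdot+h)-u.$$
For an energy solution, $u^K\in C^\infty(\R;H^1_a)$ and $i\partial_tu^K=Pu^K+k_K*F(u)$.

In Sections 4 and 5 we fix $\max\{s_c,\frac12\}<s<1$ and an energy solution with $\|u_0\|_{H^s_a}\le A$. We put $\delta=s-s_c$ and assume
\begin{equation}\tag*{$H(N,B)$}
\sup_{t\in\R}E(u^K(t))\le BK^{2(1-s)}\quad\text{for all }K\ge N,
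\end{equation}
with $B\ge1$ and $N$ large. Implicit constants, the meaning of ``large'' and the rate of $o(1)$ as $N\to\infty$ depend on $A,B,s$, but \emph{not} on $\|u_0\|_{H^1_a}$. Since $u^K=k_K*u^{K'}$ for $K'\ge2K$,
\begin{equation}\label{down}
H(N,B)\text{ implies }H(2^{-j}N,C_jB).
\end{equation}

We first compare averaging in time with spectral localization.

\begin{lemma}\label{loc}
Let $c=\alpha\delta/r$ and $\cD_K=u^K-\hat k(P/K^2)u$. For all $K\ge N$ and $t,h\in\R$,
\begin{gather}
\|u\|_{Y^\gamma_K}\le\eta,\qquad\|F(u)\|_{Y'_K}\lesssim K^{-s-c},\label{l1}\\
\|DP_{\le K}u(t)\|_2+K\|P_{>K}u(t)\|_2\lesssim K^{1-s},\label{l2}\\
\|d_hu\|_{L^\infty L^2}+\|d_hu\|_{Y^q_K}\lesssim K^{-s}\langle K^2h\rangle,\label{l3}\\
K\|\cD_K(t)\|_2+\|D\cD_K(t)\|_2\lesssim K^{1-s-c}.\label{l4}
\end{gather}
\end{lemma}

\begin{proof}
We prove
\begin{equation}\label{ind}
\|u\|_{Y^\gamma_K}\le\eta,\quad\|F(u)\|_{Y'_K}\le K^{-s},\quad\sup_t\|DP_{\le K}u(t)\|_2\le2B^{1/2}K^{1-s}
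\end{equation}
by descending induction on $K$, and obtain the other bounds along the way. Since $u\in L^\infty H^1_a\subset Y^\infty$ and $2/q'>1>s$, \eqref{ind} holds beyond a threshold depending on $u$. Suppose it holds at all frequencies $\ge2K$, where $K\ge N$.

Let $M\ge K$. The third bound gives \eqref{l2} at frequency $M$, whence $\|(e^{-ihP}-1)u(t)\|_2\lesssim M^{-s}$ for $|h|\le M^{-2}$. For such $h$ the second bound and Duhamel's formula give $\|d_hu\|_{L^\infty L^2}\lesssim M^{-s}$. As $\|u\|_{Y^\gamma_K}\le4\eta$, Lemma \ref{stab} applies to $u$ and $u(\cdot+h)$ on intervals of length $K^{-2}$. With the triangle inequality, we get
\begin{equation}\label{dh}
\|d_hu\|_{L^\infty L^2}+\|d_hu\|_{Y^q_K}\lesssim M^{-s}\langle M^2h\rangle\qquad(h\in\R).
\end{equation}
Let $u_M=u^{2M}-u^M=\int(k_{2M}-k_M)(h)\,d_{-h}u\,dh$. Then $\|u_M\|_{Y^q_K}\lesssim M^{-s}$. Since $u_M=k_{4M}*u_M$, Young's inequality gives
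\begin{equation}\label{uM}
\|u_M\|_{Y^\gamma_K}\lesssim M^{-\delta},\qquad\|u_M\|_{Y^\infty}\lesssim M^{s_1-s}.
\end{equation}
By $H(N,B)$ we have $\|u^K\|_{Y^\gamma_K}\lesssim K^{-2/\gamma+2(1-s)/r}=K^{-2\delta/r}$. Summing $u=u^K+\sum_{M\ge K}u_M$, we obtain $\|u\|_{Y^\gamma_K}\lesssim K^{-2\delta/r}$. By \eqref{Hol} and H\"older's inequality in time,
$$\|F(u)\|_{Y'_K}\lesssim K^{-s_c}\|u\|_{Y^\gamma_K}^p\lesssim K^{-s-c}.$$
This proves \eqref{l1} and the first two bounds in \eqref{ind}. It also yields
\begin{equation}\label{Duh}
\|u(t+h)-e^{-ihP}u(t)\|_2\lesssim K^{-s-c}\langle K^2h\rangle.
\end{equation}

Integrating \eqref{Duh} against $k_K$ and $k_K'$ gives $\|\cD_K\|_2\lesssim K^{-s-c}$ and
$$\|i\partial_tu^K-P\hat k(P/K^2)u\|_2\lesssim K^{2-s-c}.$$
The function in the last norm equals $P\cD_K+k_K*F(u)$, and $\|k_K*F(u)\|_{r'}\lesssim K^{2-s_1-s-c}$ by \eqref{l1}. Pairing with $\cD_K$ and using \eqref{Sob}, we find
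$$\|D\cD_K\|_2^2\lesssim K^{2(1-s-c)}+K^{(2-s_1)(1-s-c)}\|D\cD_K\|_2^{s_1},$$
which proves \eqref{l4}. Finally,
$$\|DP_{\le K}u\|_2\le\|Du^K\|_2+\|D\cD_K\|_2\le\big(\sqrt{2B}+o(1)\big)K^{1-s}.$$
This closes the induction.
\end{proof}

\begin{lemma}\label{init}
If $|t|\le N^{-2}\log N$, then $E(u^N(t))\le(A^2+o(1))N^{2(1-s)}$.
\end{lemma}

\begin{proof}
By \eqref{l4} and \eqref{Duh}, $u^N(t)=\hat k(P/N^2)e^{-itP}u_0+g$ with $N\|g\|_2+\|Dg\|_2=o(N^{1-s})$. The first term has kinetic energy at most $A^2N^{2(1-s)}$. By \eqref{Sob}, $\|u^N(t)\|_r\lesssim1+N^{s_1-s}$. It remains to note that $r(s_1-s)=2(1-s)-\alpha\delta$.
\end{proof}

The Morawetz estimate now gives global bounds. The interpolation is in the spirit of \cite{TVZ}.

\begin{lemma}\label{glob}
Let $J=1+\|u\|_{Y^\gamma}^\gamma$. Then $J\lesssim_\ep N^{(\kappa+\ep)(1-s)}$, and for all $h\in\R$,
\begin{align}
\|u-u^N\|_{Y^q}+\langle N^2h\rangle^{-1}\|d_hu\|_{Y^q}&\lesssim J^{1/q}N^{-s},\label{g1}\\
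\|u-u^N\|_{Y^\gamma}+\langle N^2h\rangle^{-1}\|d_hu\|_{Y^\gamma}&\lesssim J^{1/\gamma}N^{-\delta}.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
Take $\gamma_1$ slightly larger than $(\kappa+2)/s_1=\max\{\gamma/\beta,n/s_1\}$. Then $\gamma_1$ exceeds each of $\gamma$, $4$, $n/s_1$ and $\gamma/\alpha=1/(1-s_1)$. In particular $0<\gamma_1s_1-3<\gamma_1-4$.

In this proof $\mu\ge1$, and $S_1$ includes all low frequencies. We have $|S_\mu f|^2\lesssim\int\mu^n\langle\mu(x-y)\rangle^{-2n}|f(y)|^2dy$, and hence $\|S_\mu f\|_4^4\lesssim\mu^{n-3}Q(f)$. Let $g$ be $u$ or $u^N$, and let $\mathcal Q=\int_\R Q(u)\,dt$. Interpolating between $L^4$ and $L^2$ with weight $4/\gamma_1$ and using Bernstein's inequality, we get
$$\|S_\mu g\|_{Y^{\gamma_1}}^{\gamma_1}\lesssim\mu^{\gamma_1s_1-3}\,\mathcal Q\,\|S_\mu g\|_{L^\infty L^2}^{\gamma_1-4}.$$
By \eqref{equiv}, $\|S_\mu g\|_2\lesssim\mu^{-\vartheta}\|g\|_{H^1_a}^\vartheta$ for any $0\le\vartheta<1$. Choose $\vartheta(\gamma_1-4)=\gamma_1s_1-3+\ep$ and sum over $\mu$. This gives
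\begin{equation}\label{interp}
\|g\|_{Y^{\gamma_1}}^{\gamma_1}\lesssim\mathcal Q\,\|g\|_{L^\infty H^1_a}^{\gamma_1s_1-3+\ep}.
\end{equation}
By \eqref{l2} and $s>\frac12$ we have $\|u(t)\|^2_{\dot H^{1/2}}\lesssim N^{1-s}$. So $\mathcal Q\lesssim N^{1-s}$ by Proposition \ref{Mor}.

For compact $I$ let $J_I=1+\|u\|^\gamma_{Y^\gamma(I)}$. Split $I$ into $O(J_I)$ intervals on which the $Y^\gamma$ norm is at most $\eta$. Lemma \ref{stab} with $\tilde u=0$ gives $\|u\|_{Y^q(I)}\lesssim J_I^{1/q}$. Write $\frac1\gamma=\frac\nu{\gamma_1}+\frac{1-\nu}q$ with $0<\nu<1$. Then
$$\|u\|_{Y^\gamma(I)}\lesssim\|u\|_{Y^{\gamma_1}}^\nu J_I^{(1-\nu)/q}.$$
Since $u\in Y^{\gamma_1}$ by \eqref{interp} and $\frac{1-\nu}q<\frac1\gamma$, it follows that $J<\infty$ and $\|u\|_{Y^q}\lesssim J^{1/q}$.

Split $\R$ in the same way into $O(J)$ intervals. If $|h|\le N^{-2}$, then by \eqref{l1} the translate $u(\cdot+h)$ has norm at most $2\eta$ on each of them. Lemma \ref{stab} and \eqref{l3} therefore give
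$$\|d_hu\|_{Y^q}\lesssim J^{1/q}M^{-s}\langle M^2h\rangle\qquad(M\ge N,\ h\in\R).$$
This implies \eqref{g1} and $\|u_M\|_{Y^q}\lesssim J^{1/q}M^{-s}$. Interpolating with \eqref{uM}, we get $\|u_M\|_{Y^\gamma}\lesssim J^{1/\gamma}M^{-\delta}$. The same argument applies to $d_hu^N=k_N*d_hu$, with $M=N$ and an extra factor $\langle N^2h\rangle$. Summation proves \eqref{g2}. Consequently
$$J^{1/\gamma}\lesssim1+\|u^N\|_{Y^{\gamma_1}}^\nu J^{(1-\nu)/q}+N^{-\delta}J^{1/\gamma}.$$
For large $N$ this means $J\lesssim1+\|u^N\|_{Y^{\gamma_1}}^{\gamma_1}$. Now use \eqref{interp} and $\|u^N\|_{L^\infty H^1_a}\lesssim N^{1-s}$.
\end{proof}

\begin{proposition}[Almost conservation]\label{acl}
We have
$$\int_\R\Big|\frac d{dt}E(u^N(t))\Big|\,dt\lesssim JN^{-\beta\delta}N^{2(1-s)}.$$
\end{proposition}

\begin{proof}
Let $v=u^N$ and $\cR=k_N*F(u)-F(v)$. Then $\frac d{dt}E(v)=-\Re\langle\cR,v_t\rangle$. We argue as in Constantin--E--Titi \cite{CET}. Since $\int k_N(h)(u(t-h)-v(t))\,dh=0$, we may subtract the linear term in the Taylor expansion of $F$ at $v(t)$. This gives
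$$|\cR(t)|\lesssim\int|k_N(h)|\big(|u(t-h)|+|v(t)|\big)^{\alpha-\beta}|u(t-h)-v(t)|^{1+\beta}\,dh.$$
Here $u(\cdot-h)-v=d_{-h}u+(u-v)$, and $\|v_t\|_{Y^q}\lesssim J^{1/q}N^{2-s}$ by \eqref{g1}. H\"older's inequality and Lemma \ref{glob} bound $\int|\langle\cR,v_t\rangle|\,dt$ by a constant times
$$J^{\frac{\alpha-\beta}\gamma}\big(J^{\frac1\gamma}N^{-\delta}\big)^\beta\big(J^{\frac1q}N^{-s}\big)\big(J^{\frac1q}N^{2-s}\big)=JN^{-\beta\delta}N^{2(1-s)}.\qedhere$$
\end{proof}

\section{Long-time estimates for the cubic equation}

In this section $n=p=3$. Thus $r=4$, $q=\frac83$, $\gamma=8$ and $\delta=s-\frac12$. Since $\kappa=4$, Lemma \ref{glob} gives $J\lesssim N^2$. Put
$$\cE=N^{2(1-s)}=N^{1-2\delta},\qquad b=\delta/3.$$
We remove the factor $J$ from Proposition \ref{acl}.

\begin{proposition}\label{cubic}
We have
$$\int_\R\Big|\frac d{dt}\big(\theta_N*E(u^N)\big)\Big|\,dt\lesssim N^{-2b}\cE.$$
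\end{proposition}

The frequencies $K,L$ below lie in $[2^{-j_0}N,N]$, where $j_0$ depends only on $s$. By \eqref{down}, the results of Section 4 apply at these frequencies. A constant is called \emph{absolute} if it depends only on the fixed cutoff functions. Define
$$f^\sharp=(\theta_N*|f|^2)^{1/2},\quad\Omega=|u|+u^\sharp,\quad w_K=u-u^K,\quad Z(K)=N^{2s}\|\Omega w_K\|_{L^2_{t,x}}^2.$$
The following facts will be used freely:
\begin{gather*}
|k_K*f|+N^{-2}|k_K'*f|\lesssim\theta_N*|f|\le f^\sharp,\qquad(f^\sharp)^\sharp\lesssim f^\sharp,\\
\|\Omega f^\sharp\|_{L^2_{t,x}}=\|\Omega^\sharp f\|_{L^2_{t,x}}\lesssim\|\Omega f\|_{L^2_{t,x}}.
\end{gather*}
Also, $f\mapsto f^\sharp$ is bounded on mixed Lebesgue spaces with exponents at least $2$. For $K\ge2L$ we have $w_K=w_L-k_K*w_L$, so $Z(K)\lesssim Z(L)$. By \eqref{g1},
\begin{equation}\label{crude}
Z(K)\lesssim N^{2s}\|\Omega\|_{Y^8}^2\|w_K\|_{Y^{8/3}}^2\lesssim J\lesssim N^2.
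\end{equation}

\subsection{The local energy}
Let $v=u^L$, $\cR=k_L*F(u)-F(v)$ and $e=\frac12|Dv|^2+\frac14|v|^4$. The equation for $v$ gives
\begin{equation}\label{locE}
\partial_te=\operatorname{div}\Re(\bar v_tDv)-\Re(\cR\bar v_t),
\end{equation}
in the sense of pairing with bounded Lipschitz functions of $x$. Set
$$\cN(t)=\|\theta_L*(\cR\bar v_t)(t)\|_{L^1_x}+L^2\big(\theta_L*\|u-v\|_4^4\big)(t).$$

\begin{lemma}\label{err}
We have $\int_\R\cN\,dt\lesssim\cE\,Z(L/16)$.
\end{lemma}

\begin{proof}
Put $\ell=u^{L/16}$ and $w=u-\ell$, and expand $\cR\bar v_t$, which is quadrilinear over $\R$ in $u$. The time frequencies of $\ell$ satisfy $|\tau|\le L^2/128$. So the terms free of $w$ cancel, and those linear in $w$ add up to
$$\big(k_L*(F'(\ell)w)-F'(\ell)(k_L*w)\big)\bar\ell_t.$$
Split $w=(u^{L/2}-\ell)+w_{L/2}$. The first part has frequencies $|\tau|\le L^2/2$ and makes the bracket vanish. The second has frequencies $|\tau|\ge L^2/4$, so its contribution is annihilated by convolution with $\theta_L$.

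Up to conjugations, every other term has the form
$$\big(k_L*(f_1f_2f_3)\big)(k_L'*f_4)\quad\text{or}\quad\Big(\prod_{i\le3}k_L*f_i\Big)(k_L'*f_4),$$
where $f_i\in\{\ell,w\}$ and at least two of the $f_i$ equal $w$. Since $|f_i|+f_i^\sharp\lesssim\Omega$, its $L^1_{t,x}$ norm is at most a constant times
$$N^2\iint\prod_{i\le4}(|f_i|+f_i^\sharp)\lesssim N^2\|\Omega(|w|+w^\sharp)\|_{L^2_{t,x}}^2\lesssim\cE Z(L/16).$$
The same bound holds for $L^2\|u-v\|_{L^4_{t,x}}^4$, because $u-v=w-k_L*w$.
\end{proof}

\subsection{Smoothing with the solution as weight}

\begin{lemma}\label{smooth}
There is an absolute dyadic constant $\Lambda_0\ge2$ with the following property. If $K=\Lambda_0L$ and $I$ is a compact interval with $\int_I\cN\le\cE$, then
\begin{equation}\label{sm}
\|\Omega\,e^{-itP}P_{>K/2}f\|_{L^2(I\times\R^3)}\lesssim N^{-b}\|f\|_2.
\end{equation}
Moreover, for all $t\in\R$,
\begin{equation}\label{low}
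\|\Omega(t)P_{\le N}f\|_2\lesssim N^{1-b}\|f\|_2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the weight.} Let $\mu$ range over the $O(\log N)$ dyadic numbers in $(N^{-1},L]$. Put $\tilde u=u-\sum_\mu S_\mu v$. Since $S_\mu v=k_{2L}*S_\mu v$,
$$\Omega\lesssim\Omega_1+\Omega_2,\qquad\Omega_1=\sum_\mu(S_\mu v)^\sharp,\qquad\Omega_2=|\tilde u|+\tilde u^\sharp.$$
By $H(N,B)$ we have $\|\Omega_1\|_{L^\infty L^4}\lesssim\cE^{1/4}\log N$. We claim that
\begin{equation}\label{rem}
\|\tilde u\|_{L^\infty\dot H^\vartheta}\lesssim N^{\vartheta-s+\ep},\qquad\tfrac12\le\vartheta<s.
\end{equation}
For $u-v=(1-\hat k(P/L^2))u-\cD_L$ this follows from \eqref{l2} and \eqref{l4}. For the frequencies of $v$ above $L$ it follows from $\|v\|_{H^{1-\ep}}\lesssim N^{1-s}$. For those below $N^{-1}$ it follows from the mass bound.

We can now prove \eqref{low}. By \eqref{Sob}, the weight $\Omega_1$ contributes at most $N^{3/4}\cE^{1/4}\log N=N^{1-\delta/2}\log N$. For $\Omega_2$ take $\frac12<\vartheta<s$ and $\frac3m=\frac32-\vartheta<1$. Then $\|\Omega_2(t)\|_m\lesssim N^{\vartheta-s+\ep}$, and $P_{\le N}$ maps $L^2$ to $L^{2m/(m-2)}$ with norm $O(N^{3/m})$. So $\Omega_2$ contributes at most $N^{1-\delta+\ep}$.

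Next, $\|\Omega_2\|_{L^\infty L^3}\lesssim N^{-\delta+\ep}$ by \eqref{rem}, while $\|\Omega_2\|_{L^8L^4}\lesssim J^{1/8}\lesssim N$. Interpolating close to the first space, we find $m_1<\infty$ and $m_2$ with
$$\tfrac2{m_1}+\tfrac3{m_2}=1,\qquad\|\Omega_2\|_{L^{m_1}L^{m_2}}\lesssim N^{-\delta/2}.$$
H\"older's inequality and a non-endpoint Strichartz estimate give \eqref{sm} with $\Omega_2$ in place of $\Omega$. It remains to treat $\Omega_1$.

\emph{Step 2: the energy on planes moves slowly.} Fix $\mu$ and a unit vector $\omega$. Let $\phi(y)=\mu\langle\mu y\rangle^{-2}$ for $y\in\R$, and define
\begin{gather*}
[g](t,y)=\int\phi(y-x\cdot\omega)(\theta_L*g)(t,x)\,dx,\\
\Gamma=[e]+\cE\phi,\qquad\Pi(t,y)=\int_{-\infty}^y\Gamma(t,y')\,dy'.
\end{gather*}
Then $0\le\Pi\lesssim\cE$. We claim that, with an absolute constant $C_1$,
\begin{equation}\label{plane}
(S_\mu v)^\sharp(t,x)^2\lesssim N^\ep\,\Gamma(t,x\cdot\omega),\qquad|\partial_t\Pi|\le C_1(L\Gamma+\cN).
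\end{equation}

For the first bound, write $S_\mu v$ in terms of $\nabla v=Dv-\sigma|x|^{-2}xv$. This gives
$$|S_\mu v(x)|\lesssim\int\mu^2\langle\mu(x-x')\rangle^{-10}\Big(|Dv(x')|+\frac{|v(x')|}{|x'|}\Big)dx'.$$
By Cauchy--Schwarz, the square of the first part is $\lesssim\int\phi((x-x')\cdot\omega)|Dv(x')|^2dx'$. For $m<6$ close to $6$, H\"older's inequality bounds the second part by $C\mu^{3/m}\langle\mu x\rangle^{-1}\|v\|_m$. By \eqref{Sob} its square is $\lesssim N^\ep\cE\phi(x\cdot\omega)$. Averaging in time proves the first bound.

For the second, \eqref{locE} gives $|\partial_t\Pi|\le[|v_t||Dv|]+\pi\cN$. Pair the equation for $v$ with $i\phi(y-x\cdot\omega)v_t$ and use $|\phi'|\le L\phi$. We obtain
$$[|v_t|^2]\le[|Dv||Dv_t|]+L[|Dv||v_t|]+[|k_L*F(u)||v_t|].$$
Since $v_t=k_{2L}'*v$ and $\theta_L*\theta_L\lesssim\theta_L$, we have, with absolute constants,
$$[|Dv_t|^2]\lesssim L^4[|Dv|^2],\quad[|v_t|^4]\lesssim L^8[|v|^4],\quad[|k_L*F(u)|^{4/3}]\lesssim[|u|^4].$$
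Hence $[|v_t|^2]\le CL^2\big([e]+[|u-v|^4]\big)$, and $[|v_t||Dv|]\le CL\big([e]+[|u-v|^4]\big)$. Finally $L[|u-v|^4]\le\cN$, because $\phi\le L$. This proves \eqref{plane}.

\emph{Step 3: removing the pole.} Let $M\ge K/2$ and $z=e^{-itP}f$, where $f=P_{>M}P_{\le2M}f$ and $\|f\|_2=1$. Then
\begin{equation}\label{Kato}
M\|\langle Mx\rangle^{-1}z\|_{L^2_{t,x}}+\|1_{|x|\le2/M}Dz\|_{L^2_{t,x}}\lesssim1.
\end{equation}
Indeed, on spherical harmonics of degree $l$ the operator $P$ is diagonalized by the Hankel transform of order $\nu=((l+\frac12)^2+a)^{1/2}\ge0$; see \cite{BPST,Miz}. By Plancherel's theorem in $t$, the first bound reduces to
$$\sup_{\nu\ge0}\int_0^\infty J_\nu(\varrho)^2\frac{\varrho\,d\varrho}{1+\varrho^2}<\infty.$$
This follows from $\int_0^\infty J_\nu^2\,d\varrho/\varrho=1/(2\nu)$ when $\nu\ge1$, and from $|J_\nu(\varrho)|\lesssim\langle\varrho\rangle^{-1/2}$ when $\nu\le1$. For the second bound, take a cutoff $\varphi$ at scale $1/M$. Use $\|\varphi Dz\|_2^2\lesssim\|\varphi z\|_2\|\varphi Pz\|_2+\|z\nabla\varphi\|_2^2$ and apply the first bound to $z$ and to $Pz$.

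Let $\zeta=\zeta_0(Mx)$, where $\zeta_0$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. As in \cite{RS,BPST}, we regard the potential as a source. By \eqref{Kato},
\begin{equation}\label{G0}
\begin{gathered}
(i\partial_t+\Delta)(\zeta z)=G_0:=a|x|^{-2}\zeta z+2\nabla\zeta\cdot\nabla z+(\Delta\zeta)z,\\
\|\langle Mx\rangle G_0\|_{L^2_{t,x}}\lesssim M.
\end{gathered}
\end{equation}
Let $\ep_0$ be a small absolute constant. Take a finite smooth partition of unity $1=\sum_{j\ge0}\chi_j(\xi)$ with the following properties. The function $\chi_0$ vanishes for $\frac12\le|\xi|\le3$. For $j\ge1$, $\chi_j$ is supported in a ball of radius $\ep_0$ with center $\xi_j$, where $\frac12\le|\xi_j|\le3$. Put $z_j=\chi_j(-i\nabla/M)(\zeta z)$ and $G_j'=\chi_j(-i\nabla/M)G_0$.

The time frequencies $\tau$ of $z$ lie in $[-4M^2,-M^2]$. So $|\tau+|\xi|^2|\gtrsim M^2+|\xi|^2$ on the space-time Fourier support of $z_0$. By \eqref{G0} and Plancherel's theorem, $\|(M^2-\Delta)z_0\|_{L^2_{t,x}}\lesssim M$. With \eqref{Kato} and Hardy's inequality, this shows that $z^\flat=z_0+(1-\zeta)z$ satisfies
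$$M\|z^\flat\|_{L^2_{t,x}}+\|Dz^\flat\|_{L^2_{t,x}}\lesssim1.$$
By \eqref{Sob}, $\|z^\flat\|_{L^2L^4}\lesssim M^{-1/4}$. Therefore
\begin{equation}\label{flat}
\|\Omega_1z^\flat\|_{L^2_{t,x}}\lesssim(\cE/M)^{1/4}\log N.
\end{equation}

\emph{Step 4: the fast waves.} Let $j\ge1$ and take $\omega=\xi_j/|\xi_j|$ in Step 2. We evaluate $\Gamma$ and $\Pi$ at $y=x\cdot\omega$. By \eqref{G0},
$$\frac d{dt}\int\Pi|z_j|^2=2\int\Gamma\Im(\bar z_j\,\omega\cdot\nabla z_j)+\int\partial_t\Pi\,|z_j|^2+2\Im\int\Pi\,\bar z_jG_j'.$$
The function $(-i\nabla-M\xi_j)z_j$ is the spatial convolution of $z_j$ with a kernel bounded by $C(\ep_0M)^4\langle\ep_0Mx\rangle^{-10}$. Also $\Gamma(y)\le2\langle\mu(y-y')\rangle^2\Gamma(y')$. If $L\le\ep_0M$, it follows that
$$\|\Gamma^{1/2}(-i\nabla-M\xi_j)z_j\|_2\le C\ep_0M\|\Gamma^{1/2}z_j\|_2,$$
with $C$ absolute. Fix $\ep_0$ with $C\ep_0\le\frac14$. Then fix $\Lambda_0$ so that $L\le\ep_0M$ and $C_1L\le M/4$ whenever $M\ge\Lambda_0L/2$. By \eqref{plane},
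$$\frac M4\int\Gamma|z_j|^2\le\frac d{dt}\int\Pi|z_j|^2+C\cN+C\cE\|\langle Mx\rangle^{-1}z_j\|_2\|\langle Mx\rangle G_j'\|_2.$$
The multiplier $\chi_j(-i\nabla/M)$ is bounded on $L^2(\langle Mx\rangle^{\pm2}dx)$. Integrating over $I$ and using \eqref{Kato} and \eqref{G0}, we get $\int_I\int\Gamma|z_j|^2\lesssim\cE/M$.

Now use \eqref{plane} and sum over $\mu$ and $j$. Since $z=z^\flat+\sum_{j\ge1}z_j$ and $\cE\lesssim M$, combining with \eqref{flat} gives
$$\|\Omega_1z\|_{L^2(I\times\R^3)}\lesssim N^\ep(\cE/M)^{1/4}.$$
The sum over $M\ge K/2$ is $O(N^{\ep-\delta/2})$. This proves \eqref{sm}.
\end{proof}

\subsection{Proof of Proposition \ref{cubic}}
Let $K=\Lambda_0L$ and $w=w_K$. We show that
\begin{equation}\label{rec}
Z(K)\lesssim N^{-2b}\big(1+Z(L/16)\big).
\end{equation}
Since $F$ is a cubic polynomial, $k_K*F(u^{K/4})=F(u^{K/4})$. Hence
$$i\partial_tw=Pw+G,\qquad G=G_1-k_K*G_1,\qquad G_1=F(u)-F(u^{K/4}).$$
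We have $|G_1|\lesssim\Omega^2|w_{K/4}|$ and $|k_K*G_1|\lesssim\Omega^\sharp(\Omega w_{K/4})^\sharp$. So we can write
\begin{equation}\label{g}
G=\Omega g,\qquad\|g\|_{L^2_{t,x}}^2\lesssim N^{-2s}Z(K/4)\lesssim N^{-2s}Z(L/16).
\end{equation}

Consider first $w^-=P_{\le K/2}w$. We have $k_{K/2}*w^-=0$ and $\hat k(4P/K^2)w^-=w^-$. Thus
$$w^-(t)=\int k_{K/2}(h)\big(e^{ihP}w^-(t)-w^-(t-h)\big)\,dh.$$
Duhamel's formula gives $\|w^-(t)\|_2\lesssim N^{-2}\big(\theta_N*\|P_{\le N}G\|_2\big)(t)$. By \eqref{low} and its dual,
\begin{equation}\label{wlow}
\|\Omega w^-\|_{L^2_{t,x}}\lesssim N^{-2b}\|g\|_{L^2_{t,x}}.
\end{equation}

Next let $I$ be as in Lemma \ref{smooth}, and let $T$ be the operator in \eqref{sm}. We claim that the retarded part of $TT^*$ satisfies
\begin{equation}\label{ret}
\Big\|\Omega(t)\int_{t'\in I,\,t'<t}e^{-i(t-t')P}P_{>K/2}(\Omega g)(t')\,dt'\Big\|_{L^2(I\times\R^3)}\lesssim N^{-2b}\log N\,\|g\|_{L^2(I\times\R^3)}.
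\end{equation}
We use the decomposition of Christ--Kiselev \cite{CK}; compare \cite{HHK}. Bisect $I$ repeatedly into halves of equal measure for $\|\Omega(t)\|_4^8\,dt$. Each generation contributes the operator $\sum1_{I''}TT^*1_{I'}$, where the sum runs over the pairs of siblings $I'<I''$. These pairs are disjoint, so its norm is at most $\|T\|^2\lesssim N^{-2b}$. After $m$ generations the remainder is block diagonal. By H\"older's inequality and the inhomogeneous Strichartz estimate for $(\frac83,4)$, its norm is $\lesssim2^{-m/4}\|\Omega\|_{Y^8}^2\lesssim2^{-m/4}N$. Taking $m\sim\log N$ proves \eqref{ret}.

By \eqref{l3}, $\|w\|_{L^\infty L^2}\lesssim N^{-s}$. Duhamel's formula from the left endpoint of $I$, with \eqref{sm} and \eqref{ret}, gives
$$\|\Omega P_{>K/2}w\|_{L^2(I\times\R^3)}^2\lesssim N^{-2b-2s}+N^{-2b}\|g\|_{L^2(I\times\R^3)}^2.$$
By Lemma \ref{err}, any compact interval can be split into $O(1+Z(L/16))$ such intervals $I$. Summing over them and using \eqref{g} and \eqref{wlow}, we obtain \eqref{rec}.

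Start from $K=N/16$ and apply \eqref{rec} a number of times equal to $\lceil1/b\rceil+1$. Then use \eqref{crude}. Each step lowers the frequency by the absolute factor $16\Lambda_0$, so this determines $j_0$ in terms of $s$ alone. We conclude that $Z(N/16)\lesssim N^{-2b}$. Finally, for $L=N$, \eqref{locE} shows that $|\frac d{dt}\theta_N*E(u^N)|\le\cN$. Lemma \ref{err} completes the proof. \qed

\section{Proof of Theorem \ref{thm}}

\subsection{Global well-posedness theory}
We begin with bounds for energy solutions that do not depend on their energy.

\begin{proposition}\label{apriori}
Let $s_0<s<1$ and $A>0$. There are $B$ and $N_*$ such that every energy solution with $\|u_0\|_{H^s_a}\le A$ satisfies $H(N_*,B)$. Moreover, with $c=\alpha(s-s_c)/r$,
\begin{equation}\label{unif}
\|u\|_{Y^\gamma}\le C(A),\qquad\|F(u)\|_{Y'_K}\le C(A)K^{-s-c}\quad(K\ge1).
\end{equation}
\end{proposition}

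\begin{proof}
Since $u^N=k_{2N}*u^N$, Jensen's inequality gives $E(u^N)\le C_0\,\theta_N*E(u^N)$, where $C_0\ge1$ depends only on $p$, $k$ and $\theta$. Put $B=C_0(A^2+1)$. As $u\in L^\infty H^1_a$ and $s<1$, the property $H(N,B)$ holds for all $N$ beyond a threshold depending on $u$. It therefore suffices to show that $H(2N,B)$ implies $H(N,B)$ for $N\ge N_*(A,s)$.

By \eqref{down}, $H(2N,B)$ gives $H(N,C B)$, so Sections 4 and 5 apply. We claim that
$$\int_\R\Big|\frac d{dt}\big(\theta_N*E(u^N)\big)\Big|\,dt=o\big(N^{2(1-s)}\big).$$
If $n=p=3$, this is Proposition \ref{cubic}. Otherwise $s>s_0$ means that $\kappa(1-s)<\beta\delta$, and the claim follows from Lemma \ref{glob} and Proposition \ref{acl}.

By Lemma \ref{init}, $H(N,CB)$ and $\int_{|t|>\log N}\theta=o(1)$, we have
$$\big(\theta_N*E(u^N)\big)(0)\le(A^2+o(1))N^{2(1-s)}.$$
The claim extends this bound to all times. Hence $E(u^N(t))\le BN^{2(1-s)}$ for large $N$, as required. The bounds \eqref{unif} follow from Lemmas \ref{loc} and \ref{glob} with $N=N_*$.
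\end{proof}

Now let $s_0<s\le1$ and $u_0\in H^s_a$. Choose $s'\in(s_0,s)$ so close to $s$ that
$$s'':=s'+\alpha(s'-s_c)/r>s.$$
The energy solutions with data $P_{\le M}u_0$ obey \eqref{unif} at regularity $s'$, uniformly in $M$.

If two global solutions have bounded $Y^\gamma$ norms, then Lemma \ref{stab}, applied on finitely many intervals, gives
\begin{equation}\label{Lip}
\|u-\tilde u\|_{L^\infty L^2}+\|u-\tilde u\|_{Y^q}\lesssim\|u(0)-\tilde u(0)\|_2.
\end{equation}
So our sequence converges in $C_b(\R;L^2)\cap Y^q$. By Fatou's lemma and \eqref{Hol}, the limit $u$ is a global solution with datum $u_0$, and it satisfies \eqref{unif} at regularity $s'$. It is unique by Lemma \ref{stab}.

By \eqref{unif}, $\|u(t+h)-e^{-ihP}u(t)\|_2\lesssim h^{s''/2}$ for $0<h\le1$. Apply \eqref{Lip} to $u$ and $u(\cdot+h)$. We obtain
\begin{equation}\label{env}
\sup_{t\in\R}\|(e^{-ihP}-1)u(t)\|_2\lesssim\|(e^{-ihP}-1)u_0\|_2+h^{s''/2},\qquad0<h\le1.
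\end{equation}
On the other hand, the spectral theorem gives
\begin{equation}\label{Bes}
\|f\|_{H^s_a}^2\sim\|f\|_2^2+\int_0^1\|(e^{-ihP}-1)f\|_2^2\,\frac{dh}{h^{1+s}}.
\end{equation}
Since $s''>s$, it follows that $\sup_t\|u(t)\|_{H^s_a}$ is bounded in terms of $\|u_0\|_{H^s_a}$.

By \eqref{env}, the contribution of $0<h<h_0$ to \eqref{Bes} for $f=u(t)$ tends to zero with $h_0$. The convergence is uniform in $t$ and in $u_0$ ranging over a compact subset of $H^s_a$. The contribution of $h\ge h_0$ is controlled by the $L^2$ norm. Thus continuity in $t$, and continuous dependence on $u_0$, pass from $L^2$ to $H^s_a$.

\subsection{Scattering theory}
Since $u\in Y^q\cap Y^\gamma$, \eqref{Hol} gives $F(u)\in Y'$. By the Strichartz estimates,
$$\|e^{it_2P}u(t_2)-e^{it_1P}u(t_1)\|_2\lesssim\|F(u)\|_{Y'([t_1,t_2])}\to0\quad\text{as }t_1,t_2\to\pm\infty.$$
So $e^{itP}u(t)$ has limits $u_\pm$ in $L^2$. The bound \eqref{env} holds equally for $e^{itP}u(t)$. Splitting \eqref{Bes} at $h_0$ as above shows that $u_\pm\in H^s_a$ and that the convergence takes place in $H^s_a$. This completes the proof of Theorem \ref{thm}. \qed

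\end{document}
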